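\documentclass{amsart}

\usepackage{amsfonts, amsmath, amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\bdy}{\partial}

\begin{document}

\title{Recognizing efficient triangulations is co-NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{JR03} Jaco and Rubinstein prove that a triangulation containing a normal $2$-sphere or normal disk, other than the link of a vertex, can be crushed along that surface so as to lose tetrahedra. A triangulation with no such surface is called \emph{$0$-efficient}. Repeated crushing is the basis of the practical algorithms for connected sum decomposition, $3$-sphere recognition and unknot recognition \cite{JR03, Bur14, BO}. Crushing itself takes polynomial time. In the unknot recognition algorithm of Burton and Ozlen \cite{BO}, the only step not known to take polynomial time is the search for the next sphere or disk.

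The complexity of this search is a basic open problem of normal surface theory. The closest earlier work is that of Burton and He \cite{BH}. They prove NP-hardness for an abstract version of the problem, in which the equations need not come from a triangulation, and for the problem of finding a connected normal surface with exactly one disk in each tetrahedron. Stronger notions of efficiency raise the same question. Bryant, Jaco and Rubinstein \cite{BJR} recognize annular-efficient, boundary-efficient and end-efficient triangulations by examining all vertex or fundamental normal surfaces. Garoufalidis, Hodgson, Rubinstein and Segerman \cite{GHRS} characterize $1$-efficient ideal triangulations by exponentially many linear programs.

We show that all of these problems are hard. Our main result, Theorem \ref{main}, is that \emph{deciding whether a triangulation is $0$-efficient is co-NP-complete}. This holds for one-vertex triangulations of a single closed manifold, for closed hyperbolic manifolds, and for exteriors of hyperbolic knots in $S^3$. \emph{Deciding whether an ideal triangulation is $1$-efficient is also co-NP-complete}, even for one-cusped hyperbolic manifolds. The three conditions of \cite{BJR} are co-NP-hard to decide. In particular, unless $\mathrm{P}=\mathrm{NP}$, the search step in the crushing algorithms cannot be carried out in polynomial time.

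In Section 3 we turn a Boolean formula into a triangulated handlebody which contains a normal $2$-sphere exactly when the formula is satisfiable. Its spine is made from disks whose free edges are folded as in Zeeman's dunce hat \cite{Zee}. Complexes with few free edges were used to encode formulas by Malgouyres and Franc\'es \cite{MF} and by Tancer \cite{Tan} in their work on collapsibility. Here the consistency of a truth assignment is enforced by the requirement that a normal surface be embedded.

The main difficulty is to enlarge this handlebody to a closed manifold or a knot complement without creating other normal spheres. In Section 4 we do so by using it as one layer in a layered triangulation of a surface bundle. The fibers control how a sphere can enter the handlebody, and a count of boundary curves then shows that any sphere which does enter is the vertex link. Section 5 contains the main theorem. A short Summary compares it with known upper bounds and says what is left open.

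\section{Triangulations and normal surfaces}

All $3$-manifolds are connected and orientable. Triangulations and ideal triangulations are given by face pairings of tetrahedra, as in \cite{JR03, BJR}. Normal surfaces are compact and properly embedded. The \emph{weight} of a normal surface on an edge is the number of points in which they meet. A normal surface is determined by its weights, up to normal isotopy. The weights on the three edges of a face satisfy the triangle inequalities, so if one of them is zero then the other two are equal.

A triangulation of a closed manifold is \emph{$0$-efficient} if each normal $2$-sphere is vertex-linking. A triangulation of a manifold with nonempty boundary is \emph{$0$-efficient} if each normal disk is vertex-linking. It is \emph{annular-efficient} if, in addition, each incompressible normal annulus is the thin link of an edge. It is \emph{boundary-efficient} if each closed normal surface isotopic into the boundary is the frontier of a small neighborhood of a boundary component.

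An ideal triangulation is \emph{$0$-efficient} if it contains no normal $2$-sphere, and \emph{$1$-efficient} if, in addition, each normal torus is vertex-linking. It is \emph{end-efficient} if each normal surface isotopic to a vertex link is a vertex link.

\subsection{Dual polyhedra}

A polyhedron is \emph{simple} if each interior point has a neighborhood which is the cone on a circle, a theta graph or the complete graph $K_4$. These three kinds of points make up its faces, singular edges and vertices. Suppose $P$ is a simple polyhedron, properly embedded in a $3$-manifold $N$ and meeting $\bdy N$ in the dual graph of a triangulation $\Sigma$. Suppose the singular edges of $P$ are arcs, its faces are disks and its complementary regions are balls, and that each of these meets $\bdy N$ in at most one cell. Then $P$ is dual to a triangulation of $N$ which extends $\Sigma$; see \cite{Mat, TV}. The faces of $P$ correspond to the edges of this triangulation, so we may speak of the weight of a normal surface on a face of $P$.

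Let $P'\subset P$ be a union of closed faces which misses $\bdy N$ and has no \emph{free edge}, that is, no singular edge along which exactly one of the three sheets lies in $P'$. Then the frontier of a regular neighborhood of $P'$ is a normal surface. Indeed, at a vertex of $P$ the link of $P'$ is empty, a $3$-cycle, a $4$-cycle, $K_4$ minus an edge, or $K_4$. In each case the frontier consists of normal triangles and quadrilaterals.

\subsection{Inflations}

Let $M$ be compact, with interior a one-cusped hyperbolic manifold, and let $\T^*$ be an ideal triangulation of the interior. The inflation construction of \cite{JR14} adds polynomially many tetrahedra to $\T^*$ and produces, in polynomial time, a one-vertex triangulation $\T$ of $M$. We use the following facts about it.

\begin{thm}[{\cite[3.5, 3.6, 4.5]{BJR}, \cite[Proposition 5.15]{JR03}}]\label{inflate}
Let $M$, $\T^*$ and $\T$ be as above.
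\begin{enumerate}
\item[(i)] If $\T^*$ contains a normal $2$-sphere, then so does $\T$.
\item[(ii)] If $\T^*$ is end-efficient, then $\T$ is boundary-efficient.
\item[(iii)] Each of the following properties of $\T$ implies the next: it is boundary-efficient; it is annular-efficient; it is $0$-efficient; it contains no normal $2$-sphere.
\end{enumerate}
\end{thm}

\section{The handlebody of a formula}

Let $\Phi$ be a Boolean formula in conjunctive normal form with $m$ clauses, each consisting of three occurrences of literals. Two distinct occurrences \emph{clash} if they lie in the same clause or if one is the negation of the other. Thus $\Phi$ is satisfiable if and only if one can select an occurrence from every clause so that no two selected occurrences clash. Deciding this is NP-complete \cite{Kar}.

\subsection{A $2$-complex and its thickening}

For an oriented edge $g$, write $\hat g$ for the path $gg^{-1}g$. Start with a cycle of $2m$ edges $a_1h_1\cdots a_mh_m$, and attach a $2$-cell $R$ along
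\[
a_1\hat h_1a_2\hat h_2\cdots a_m\hat h_m .
\]
Let $\ell$ be an occurrence in the $j$th clause, and suppose it clashes with $d$ others. Add a path
\[
g_0\,(p_1q_1g_1)\cdots(p_{2d}q_{2d}g_{2d})
\]
from the initial to the terminal vertex of $a_j$. All its edges and interior vertices are new. For each $i$ add an edge $e_i$ from the common vertex of $p_i$ and $q_i$ to a new vertex. Attach a $2$-cell $L_\ell$ along
\[
\hat g_0\;\prod_{i=1}^{2d}\bigl(\hat p_i\,e_ie_i^{-1}\,\hat q_i\,\hat g_i\bigr)\;a_j^{-1}.
\]
Do this for every occurrence, and call the resulting complex $K_0$. The edges $h_j,g_i,p_i,q_i$ are \emph{hems} and the edges $e_i$ are \emph{slits}.

Replacing each $\hat g$ by $g$ changes the attaching maps by a homotopy. It turns $K_0$ into the disk $R$ with other disks attached along arcs. Hence $K_0$ is contractible, and so is the union of the closure of $R$ with the closures of any collection of cells $L_\ell$.

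Assign two slits of $L_\ell$ to each occurrence which clashes with $\ell$. For each clashing pair $\ell,\ell'$, identify the two slits of $L_\ell$ assigned to $\ell'$ with the two slits of $L_{\ell'}$ assigned to $\ell$, one with one, reversing orientations. Call the quotient $K$, and call the identified edges \emph{clasps}. Each clashing pair has two clasps. Since the slits are disjoint arcs, $\pi_1(K)$ is free. The universal cover of $K$ is a tree of copies of $K_0$, which we call \emph{blocks}, joined along lifts of the clasps.

A hem lies on three sides of $2$-cells. At either end it contributes to the vertex link a node of valence three carrying a loop; call this a \emph{hem node}. Each $a_j$ and each clasp lies on four sides of $2$-cells. There are three kinds of vertex link in $K$.
\begin{enumerate}
\item[(A)] At an end of $a_j$, a node of valence four is joined to four hem nodes. One of the hem nodes belongs to $R$.
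\item[(B)] At a vertex between two hems, with no slit, two hem nodes are joined by an edge.
\item[(C)] At an end of a clasp, a node of valence four is joined to two hem nodes by corners of one cell $L_\ell$. This node also carries a loop, which is the corner of the other cell $L_{\ell'}$ at the tip of its slit.
\end{enumerate}

Choose a cyclic order for the sides around each edge. Around a clasp use the order $L_\ell,L_{\ell'},L_\ell,L_{\ell'}$, so that the two cells cross; elsewhere the order is arbitrary. With these orders every link embeds in the $2$-sphere. In case (C) the loop of $L_{\ell'}$ separates the two hem nodes. We may therefore thicken the vertices, edges and $2$-cells of $K$ to the $0$-, $1$- and $2$-handles of an orientable $3$-manifold $N$.

For each clasp choose one of its two slits, say the slit $e_i$ of $L_\ell$. The initial vertex of $p_i$ and the terminal vertex of $q_i$ are of kind (B). Draw a chord of $L_\ell$ between the corners at which $\hat p_i$ begins and $\hat q_i$ ends. In the $0$-handle at each end of the chord take a disk separating the two hem nodes. These two disks, together with the thickened chord, form a properly embedded disk in $N$. Let $\mathcal D$ be the union of these disks, one for each clasp.

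Cutting $K$ along $\mathcal D$ detaches, for each clasp, a contractible piece from $L_\ell$ and leaves it attached to $L_{\ell'}$ along an arc. The result is contractible. So $\mathcal D$ cuts $N$ into a ball, and $N$ is a handlebody.

\subsection{A simple spine}\label{spine}

Next we replace $K$ by a simple spine $Q$ of $N$. In the $1$-handle of an edge $a_j$ or of a clasp, $K$ is the product of a cross with an interval $I$. Replace it by $H\times I$, where $H$ is an H-shaped tree with the same four ends. The boundary of the $0$-handle of each vertex $x$ now carries a connected trivalent graph. Inside this $0$-handle take a concentric sphere $S_x$, together with the radial product of the graph between $S_x$ and the boundary. Finally, delete from $S_x$ the open disk bounded by the loop of one hem node. At a vertex of kind (A), \emph{use the hem node which belongs to $R$}.

The result $Q$ is a simple polyhedron without boundary, and $N$ is the mapping cylinder of a local embedding $\pi\colon\bdy N\to Q$. We regard $R$ and the $L_\ell$ as subsets of faces of $Q$, and call them the \emph{main sheets}.

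Cover $Q$ by finitely many \emph{charts}. Each chart is the interior of a small closed cone on a circle, a theta graph or $K_4$. Removing such a cone does not disconnect a face, and removing its lifts does not disconnect a lift of a face. We take each chart so small that it contains no entire singular edge, and misses some slice $H\times\{t\}$ of each product $H\times I$.

\subsection{The triangulation}\label{triangulation}

Choose a fine simplicial triangulation $\Sigma_0$ of $\bdy N$ in which the curves of $\bdy\mathcal D$ are disjoint simple cycles of the dual graph. The edges which miss $\bdy\mathcal D$ form a connected graph. Let $G$ be a spanning tree of this graph, together with one edge crossing each curve of $\bdy\mathcal D$.

Place a point in each corner of each triangle of $\Sigma_0$. These points are the vertices of a new cell structure on $\bdy N$. It has a triangle inside each triangle of $\Sigma_0$, a polygon around each vertex, and a quadrilateral across each edge. Cut its cells into triangles by diagonals, and call the result $\Sigma$.

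Let $Y_+$ be the union of the polygons around vertices and the quadrilaterals across edges of $G$. It is a regular neighborhood of $G$. Let $Y_-$ be the closure of its complement in $\bdy N$. Each vertex of $\Sigma$ lies in a polygon of $Y_+$ and in a triangle of $Y_-$. Thus \emph{all vertices of $\Sigma$ lie on $\bdy Y_+=\bdy Y_-$}.

Each disk of $\mathcal D$ meets $Y_+$ in one arc and $Y_-$ in one arc. Cutting along $\mathcal D$ turns $N$ into a ball and $Y_+$ into a disk. Hence $N$ is a product $Y\times I$, pinched along $\bdy Y\times I$, with lower side $Y_-$ and upper side $Y_+$.

Let $\Gamma$ be the dual graph of $\Sigma$, and let $\delta_v$ be the closed complementary disk of $\Gamma$ around a vertex $v$. By taking $\Sigma_0$ fine enough we arrange that each $\pi(\delta_v)$, and the union of any two of these sets which meet, lies in a chart. Put $\Gamma$ in general position with respect to $\pi$, and let $P$ be the union of $Q$ and the mapping cylinder of $\pi|_\Gamma$. This is a simple polyhedron. The cylinder over an edge of $\Gamma$ is a face of $P$, which we call a \emph{wall}.

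Every other face of $P$ is a component of the intersection of a sector of a chart with the interiors of two disks $\pi(\delta_v)$, one from each side. A component of an intersection of Jordan domains in the plane is a disk, so all faces of $P$ are disks. The singular edges are arcs, and the complementary regions are the half-open cylinders over the interiors of the $\delta_v$. So $P$ is dual to a triangulation $\N$ of $N$, with boundary $\Sigma$ and no interior vertices. The walls are dual to the edges of $\Sigma$.

\begin{lem}\label{size}
The triangulation $\N$ can be constructed from $\Phi$ in polynomial time. So can a picture of the triangulations of $Y_-$ and $Y_+$, superimposed on $Y$, with polynomially many crossings.
\end{lem}

\begin{proof}
The complex $K$ has $O(m^2)$ cells and only three kinds of vertex link. Hence $Q$ has a triangulation with $O(m^2)$ triangles and bounded valence, and in its lift to $\bdy N$ each curve of $\bdy\mathcal D$ has bounded length. A bounded number of subdivisions provides the charts and $\Sigma_0$. Over each triangle of $Q$ the graph $\Gamma$ then consists of boundedly many straight segments. After a perturbation these have boundedly many crossings. So $P$ has $O(m^2)$ vertices and is built by local operations.

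The product structure matches the arcs $\mathcal D\cap Y_-$ with the arcs $\mathcal D\cap Y_+$. These arcs cut $Y$ into a disk, and they cut the edges of the two triangulations into $O(m^2)$ chords of that disk. Two chords need cross at most once.
\end{proof}

\subsection{Normal surfaces in the handlebody}

\begin{prop}\label{yes}
If $\Phi$ is satisfiable, then $\N$ contains a normal $2$-sphere.
\end{prop}

\begin{proof}
Select one occurrence from each clause, with no two clashing. Let $K'\subset K$ be the closure of the union of $R$ and the selected cells $L_\ell$. No two of their slits are identified, so $K'$ is contractible.

We form a corresponding subset $Q'\subset Q$. It contains the main sheets of $K'$. Over an edge $a_j$ or a clasp, these use either no end of $H$ or exactly two; in the second case include the product of $I$ with the path in $H$ between the two ends. At each vertex $x$ of $K'$ we obtain a connected graph $\Lambda_x\subset S_x$, homeomorphic to the link of $x$ in $K'$. Include the radial product over $\Lambda_x$. Include also all of $S_x$, except the component $O_x$ of $S_x-\Lambda_x$ which contains the deleted disk.

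The boundary of $O_x$ is a simple closed curve. To see this, note that if $x$ is of kind (A) or (B), or of kind (C) with $\ell$ selected, then $\Lambda_x$ contains the loop which bounds the deleted disk. If $x$ is of kind (C) with $\ell'$ selected, then $\Lambda_x$ is a circle. Thus $S_x-O_x$ is a closed disk which contains $\Lambda_x$ and has its boundary in $\Lambda_x$.

It follows that $Q'$ has no free edge. It is homotopy equivalent to $K'$, as one sees by contracting these disks and the paths in $H$. The frontier of its regular neighborhood is therefore a normal $2$-sphere.
\end{proof}

The converse is needed in a stronger form, which allows boundary curves around one vertex. Below, the trivial group counts as cyclic.

\begin{prop}\label{no}
Suppose $\Phi$ is not satisfiable. Let $F$ be a nonempty connected normal surface in $\N$ such that
\begin{enumerate}
\item[(i)] $\bdy F$ consists of $b\ge0$ copies of the link in $\Sigma$ of a single vertex $v$, and
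\item[(ii)] the image of $\pi_1(F)$ in $\pi_1(N)$ is cyclic.
\end{enumerate}
Then $b=1$ and $F$ is the vertex-linking disk at $v$.
\end{prop}

\begin{proof}
Let $U$ be a chart containing $\pi(\delta_v)$. The walls over $\bdy\delta_v$ have weight $b$, and all other walls have weight zero. The weight does not change when we pass, within a face of $Q$, across the foot of a wall of weight zero. So outside $U$ each face of $Q$ has a well-defined weight. Let $\tilde F$ be a component of the preimage of $F$ in the universal cover of $N$. In the same way, $\tilde F$ has a well-defined weight on each lift of a face of $Q$, outside the lifts of $U$. Call a lifted main sheet \emph{occupied} if this weight is positive. Call a block \emph{occupied} if one of its main sheets is. We first show that no block is occupied.

Consider an edge $a_j$ or a clasp, and take a generic slice $H\times\{t\}$ which misses $U$. The triangles of $\N$ dual to the singular edges of $P$ which cross this slice fit together to form a polygon. Four sides of the polygon are dual to the main sheets at the ends of $H$, in the chosen cyclic order. The remaining sides are dual to walls of weight zero. The pullback of $F$ to the polygon is a family of disjoint arcs, each of which joins two different sides among the four. This has two consequences.

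First, at a lift of $a_j$ it is impossible for exactly one of the four main sheets to be occupied. It follows that \emph{every occupied block contains occupied sheets $L_\ell$ and $L_{\ell'}$ for some clashing pair}. Indeed, if its sheet $R$ is occupied, then each clause has an occupied sheet, and two of these clash because $\Phi$ is not satisfiable. If $R$ is not occupied, then some $L_\ell$ is, and so is a second sheet from the same clause.

Second, at a clasp the four sides occur in the order $L_\ell,L_{\ell'},L_\ell,L_{\ell'}$. Since the arcs are disjoint, there cannot be both an arc joining the two sides $L_\ell$ and an arc joining the two sides $L_{\ell'}$. Choose one of the two cells for which there is no such arc, and call it the \emph{source} of the clasp. Call the other the \emph{target}. Every arc which meets a side of the source also meets a side of the target. So, at any lift of the clasp, if the source is occupied then the target is occupied.

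Direct each edge of the tree of blocks from source to target. An occupied block contains an occupied clashing pair. Each of the two clasps of this pair gives an edge directed out of the block, and this edge ends at another occupied block. A directed path in a tree does not backtrack. Hence there are at least $2^n$ occupied blocks at distance $n$ from any given occupied block. On the other hand, $F$ is compact, so by (ii) the occupied blocks form finitely many orbits of a cyclic group acting freely on the tree. The number within distance $n$ is therefore $O(n)$. This contradiction shows that no block is occupied.

Thus $F$ has weight zero on all main sheets outside $U$. The middle strip of each $H\times I$ meets two main sheets along a singular edge, so it too has weight zero outside $U$. So all the radial products in the $0$-handles have weight zero, and all remaining regions of a sphere $S_x$ have a common weight. One of these regions lies in the same face of $Q$ as a main sheet, across the boundary of the deleted disk. So the common weight is zero. Hence $F$ has weight zero on all of $Q-U$.

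It remains to look inside $U$. The disk $\pi(\delta_v)$ lies in a plane $\Pi\subset U$ which is a union of sectors of the cone. The other sectors contain no foot of a wall of positive weight, and they extend outside $U$. So they have weight zero. Consequently the weight is locally constant on $\Pi-\pi(\bdy\delta_v)$. It is zero outside $\pi(\delta_v)$, and therefore equal to $b$ inside. These are the weights of $b$ copies of the vertex-linking disk at $v$. Since $F$ is nonempty and connected, $b=1$.
\end{proof}

\section{Efficient triangulations of surface bundles}

We first place $Y$ in a one-vertex triangulation of a closed surface. Attach a connected planar surface to $Y$ along all of $\bdy Y$. In the planar surface choose a point $p$, join it by arcs with disjoint interiors to all the vertices on $\bdy Y$, and contract these arcs. Add at least one handle to each region complementary to $Y$. Each region can then be triangulated without new vertices.

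We obtain a closed orientable surface $S$, of genus $g\ge2$ with $g=O(m^2)$, and two triangulations $\tau_-$ and $\tau_+$ whose only vertex is $p$. They agree outside $Y$, and on $Y$ they are the triangulations of $Y_-$ and $Y_+$. The interior of $Y$ is embedded in $S$, and there is a nonseparating curve in $S$ which misses $Y$.

Let $\varphi$ be an orientation-preserving homeomorphism of $S$ which fixes $p$. Suppose we are given a sequence of diagonal flips from $\tau_+$ to $\varphi(\tau_-)$.

Triangulate $S\times[0,1]$ by dividing the prism over each triangle of $\tau_-$ into three tetrahedra. To do this consistently, orient the edges of $\tau_-$ so that no triangle is a directed cycle; this is possible because the dual trivalent graph has an orientation without sources or sinks. Attach $\N$ to $S\times\{1\}$ along $Y_-$. This does not change the topology, and it changes the upper boundary from $\tau_-$ to $\tau_+$. Next layer on one tetrahedron for each flip. Finally, glue $S\times\{0\}$ to the upper boundary by $\varphi$. The result is a one-vertex triangulation $\T(\varphi)$ of the mapping torus of $\varphi$.

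If $\varphi$ is pseudo-Anosov on $S-p$, we may omit the prisms and remove the vertex. No arc is periodic under $\varphi$, so every edge is eventually covered. As for ordinary layered triangulations, the result is an ideal triangulation $\T^*(\varphi)$ of the mapping torus of $\varphi|_{S-p}$. This manifold is hyperbolic \cite{Thu} and has one cusp.

In both cases, the successive triangulated copies of $S$ or $S-p$ are called \emph{levels}. Each level maps into the $2$-skeleton and is homotopic to a fiber, so it is $\pi_1$-injective. A closed normal surface $F$ pulls back to a family of disjoint normal curves on each level.

Say that $F$ is \emph{level-trivial} if all of these curves are vertex-linking. Levels separated by $\N$ or by a single tetrahedron have an edge in common. So a level-trivial surface has the same number $h$ of curves on every level, and it has weight $2h$ on every edge of a level. In each layered tetrahedron it therefore consists of $h$ triangles at each corner. It meets $\Sigma$ in $h$ copies of the link of each vertex.

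\subsection{Closed manifolds}

\begin{lem}\label{prism}
Let $F$ be a nonempty connected normal surface in the triangulation of $S\times[0,1]$ above. Suppose $\bdy F$ consists of $b\ge0$ vertex-linking curves, all in the same boundary component. Then $F$ is a vertex-linking disk or a copy of $S\times\{\frac12\}$.
\end{lem}

\begin{proof}
The edges in one boundary component have weight $2b$, and those in the other have weight zero. The remaining edges are $\{p\}\times[0,1]$ and the diagonals of the vertical squares. Each diagonal lies in a triangle with $\{p\}\times[0,1]$ and an edge of weight zero. So all remaining edges have the same weight $u$, and $u\ge b$ by the triangle inequality. These are the weights of $b$ vertex-linking disks together with $u-b$ copies of $S\times\{\frac12\}$.
\end{proof}

\begin{thm}\label{closed}
The triangulation $\T(\varphi)$ is $0$-efficient if and only if $\Phi$ is not satisfiable.
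\end{thm}

\begin{proof}
If $\Phi$ is satisfiable, Proposition \ref{yes} gives a normal $2$-sphere. It misses the levels, so it is not vertex-linking.

Suppose $\Phi$ is not satisfiable, and let $F$ be a normal $2$-sphere. Each curve of $F$ on a level is null-homotopic in the manifold, so it bounds a disk in the level. In a one-vertex triangulation of a surface, the only normal curve bounding a disk is the vertex link. Thus $F$ is level-trivial, with $h$ curves on each level.

Let $C$ run over the components of the pullbacks of $F$ to $N$ and to $S\times[0,1]$, and let $b(C)$ be the number of boundary curves of $C$. Each $C$ is planar, since its interior embeds in $F$. Its fundamental group is generated by conjugates of its boundary curves, and these bound disks in $\bdy N$ or in $S\times\{0,1\}$. So Proposition \ref{no} and Lemma \ref{prism} apply, and they give the following.
\begin{itemize}
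\item[$(*)$] Either $C$ is a vertex-linking disk, or it has boundary curves around at least two different vertices of $N$, or around both vertices of $S\times[0,1]$.
\end{itemize}

Compare $F$ with $h$ copies of the vertex-linking sphere. The two surfaces agree outside the interiors of $N$ and $S\times[0,1]$. Inside, each $C$ takes the place of $b(C)$ disks. Since $\chi(C)=2-b(C)$, we get
\[
2=\chi(F)=2h-2\sum_C\bigl(b(C)-1\bigr),
\qquad\text{so}\qquad
\sum_C\bigl(b(C)-1\bigr)=h-1 .
\]

Fix a vertex $v$ of $N$ or of $S\times[0,1]$. By $(*)$, a component $C$ which is not a vertex-linking disk has at most $b(C)-1$ boundary curves around $v$. So such components account for at most $h-1$ of the $h$ curves around $v$. Some curve around $v$ therefore bounds a component which is a vertex-linking disk.

This holds for every $v$, and $h\ge1$. So $F$ has a normal triangle at every corner of every tetrahedron. The innermost of these triangles form the vertex link, which is thus a component of $F$. Hence $F$ is vertex-linking.
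\end{proof}

\subsection{Ideal triangulations}

Let $d$ denote distance in the curve graph of $S-p$. The stable translation length of $\varphi$ is $\lambda(\varphi)=\lim_{k\to\infty}d(c,\varphi^k(c))/k$. By the triangle inequality, $d(c,\varphi^k(c))\ge|k|\,\lambda(\varphi)$ for every curve $c$ and every integer $k$. The Euler characteristic count in part (iii) below is the one used for taut ideal triangulations in \cite{Lac00, KR}.

\begin{thm}\label{ideal}
Let $\varphi$ be pseudo-Anosov on $S-p$.
\begin{enumerate}
\item[(i)] If $\Phi$ is satisfiable, then $\T^*(\varphi)$ contains a normal $2$-sphere.
\item[(ii)] If $\Phi$ is not satisfiable, then $\T^*(\varphi)$ is $0$-efficient and end-efficient.
\item[(iii)] If $\Phi$ is not satisfiable and $\lambda(\varphi)>2$, then $\T^*(\varphi)$ is $1$-efficient.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Proposition \ref{yes}. Assume that $\Phi$ is not satisfiable, and let $F$ be a normal sphere or torus.

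We claim that if $F$ is level-trivial, then it is the vertex link. If $h=0$, then $F$ lies in $N$. Its fundamental group has abelian, hence cyclic, image in the free group $\pi_1(N)$. This contradicts Proposition \ref{no}. So $h\ge1$, and every component $C$ of the pullback of $F$ to $N$ has nonempty boundary. Comparison with $h$ copies of the vertex-linking torus gives
\[
0\le\chi(F)=\sum_C\bigl(\chi(C)-b(C)\bigr).
\]
Each term is nonpositive, and it is zero only for a disk. So every $C$ is a disk, and it is vertex-linking by Proposition \ref{no}. Then $F$ has no quadrilaterals, which proves the claim.

A closed normal curve in an ideal triangulation of a surface is never null-homotopic. So a normal sphere misses the levels. If $F$ is isotopic to the vertex link, then its curves on a level are homotopic into the cusp. They are therefore peripheral in the level, and so vertex-linking. In both cases $F$ is level-trivial, and (ii) follows from the claim.

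For (iii), let $F$ be a normal torus which meets some level. Call $N$ and the layered tetrahedra the \emph{layers}. The \emph{rim} of a layer is the common boundary of its upper and lower sides. For a component $C$ of the pullback of $F$ to a layer, let $r(C)$ be the number of points in which it meets the rim. This number is even.

Move the levels apart, so that they become distinct fibers. Between consecutive levels, $F$ then consists of its components in one layer, together with vertical rectangles and annuli over the rest of the fiber. Each rectangle is attached along its two vertical sides, at two points of the rim. Hence the Euler characteristic of any component of this part of $F$ is the sum of
\[
\chi(C)-\tfrac12 r(C)
\]
over the pieces $C$ which it contains. No such term is positive, since a disk missing the rim would be bounded by a normal curve in a level. As $\chi(F)=0$, all terms vanish. So the levels cut $F$ into annuli. An annulus which contains a vertical rectangle runs from one level to the next. An annulus with both ends on the same level must therefore lie in a layer and miss the rim. That layer is $N$, since every normal disk in a tetrahedron meets the rim. Call such an annulus a \emph{turn}.

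Suppose there is a turn. Going around the torus $F$, turns with both ends in $Y_+$ alternate with turns with both ends in $Y_-$. Between two consecutive turns, $F$ is an annulus which climbs from $Y_+$ to $Y_-$, going around the bundle $k\ge1$ times. So there is a closed normal curve $c$ in $Y$ for which $\varphi^{k}(c)$ or $\varphi^{-k}(c)$ is isotopic into $Y$. The curve $c$ is not peripheral, because the vertex link crosses $\bdy Y$. All curves in $Y$ miss a fixed nonseparating curve of $S$. Hence $d(c,\varphi^{k}(c))\le2$, contrary to $\lambda(\varphi)>2$.

So there are no turns, and every curve of $F$ on a level is periodic under $\varphi$. Since $\varphi$ is pseudo-Anosov, these curves are peripheral. Thus $F$ is level-trivial, and the claim completes the proof.
\end{proof}

\section{Complexity of recognizing efficient triangulations}

The input to each problem below is a triangulation. We say a problem is co-NP-hard \emph{for} a class of triangulations if there is a polynomial-time many-one reduction to it from a co-NP-complete problem, all of whose outputs lie in that class. Let $S_2$ be the closed orientable surface of genus two.

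\begin{thm}\label{main}
Deciding whether a triangulation is $0$-efficient, and deciding whether an ideal triangulation is $1$-efficient, are co-NP-complete problems. More precisely, both lie in co-NP, and the following are co-NP-hard:
\begin{enumerate}
\item[(i)] $0$-efficiency, for one-vertex triangulations of $S_2\times S^1$;
\item[(ii)] $0$-efficiency, for one-vertex triangulations of closed hyperbolic $3$-manifolds;
\item[(iii)] each of $0$-efficiency, annular-efficiency and boundary-efficiency, for one-vertex triangulations of exteriors of hyperbolic knots in $S^3$;
\item[(iv)] each of $0$-efficiency and end-efficiency, for ideal triangulations of complements of hyperbolic knots in $S^3$;
\item[(v)] $1$-efficiency, for ideal triangulations of one-cusped hyperbolic $3$-manifolds.
\end{enumerate}
\end{thm}

\begin{proof}
Membership in co-NP is standard, and we recall the argument. Let $F$ be a connected normal surface which is not vertex-linking, and write it as a sum of fundamental surfaces. No summand is vertex-linking, since such a summand would be a component of $F$. If $\chi(F)>0$, or if $\chi(F)\ge0$, then the same holds for some summand. Its coordinates have polynomially many digits \cite{HLP}, and its topological type can be found in polynomial time \cite{AHT}. This summand, doubled if it is one-sided, certifies that the triangulation is not $0$-efficient, or not $1$-efficient, respectively. For manifolds with boundary we use here that a $0$-efficient triangulation has no normal $2$-sphere \cite[Proposition 5.15]{JR03}.

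For hardness we reduce from unsatisfiability. Given $\Phi$, construct $\N$, $S$ and $\tau_\pm$ as above. It remains to choose $\varphi$ and the flips.

Two one-vertex triangulations of $S$, drawn with $n$ crossings, are joined by a sequence of flips which can be found in time polynomial in $n$ and $g$; see \cite{Mos, DP}. By Lemma \ref{size} we can therefore flip from $\tau_+$ to $\tau_-$ in polynomial time. We can also identify $S$ with the standard $4g$-gon by a system of loops of polynomial total length \cite{LPVV}, and flip from $\tau_-$ to a standard triangulation $\tau$ of that polygon. It is thus enough to produce flips from $\tau$ to $\varphi(\tau)$. The flips from $\varphi(\tau)$ to $\varphi(\tau_-)$ are the images of those already found, in reverse order.

For (i), regard $S$ as the standard cyclic cover of $S_2$ of degree $g-1$. Let $\varphi$ be a generator of the deck group, followed by a push of $\varphi(p)$ back to $p$ along a short arc. Then $\tau$ and $\varphi(\tau)$ have polynomially many crossings. The mapping torus is an orientable circle bundle over $S_2$ with Euler number zero, so it is $S_2\times S^1$. By Theorem \ref{closed}, $\T(\varphi)$ is $0$-efficient exactly when $\Phi$ is not satisfiable.

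For the other parts, take a standard chain of curves $c_1,\dots,c_{2g}$ in $S-p$. Let $\psi$ be the product of the right Dehn twists about the odd-numbered curves and the left Dehn twists about the even-numbered curves. The flips for $\psi$ are obtained by concatenating those for the individual twists. By Penner's theorem \cite{Pen}, $\psi$ is pseudo-Anosov on both $S$ and $S-p$, so both mapping tori are hyperbolic \cite{Thu}. Part (ii) now follows from Theorem \ref{closed} with $\varphi=\psi$.

The map $\psi$ is also the monodromy of a linear plumbing of $2g$ Hopf bands of alternating signs \cite{Sta}. So $\T^*(\psi)$ is an ideal triangulation of the complement of a hyperbolic knot in $S^3$. Let $\T$ be an inflation of it.

If $\Phi$ is not satisfiable, then $\T^*(\psi)$ is $0$-efficient and end-efficient by Theorem \ref{ideal}. By Theorem \ref{inflate}, $\T$ is then boundary-efficient, annular-efficient and $0$-efficient. If $\Phi$ is satisfiable, then $\T^*(\psi)$ and $\T$ both contain normal $2$-spheres. By Theorem \ref{inflate}, $\T$ then has none of these three properties, and $\T^*(\psi)$ is neither $0$-efficient nor end-efficient. This proves (iii) and (iv).

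Finally, Gadre and Tsai \cite{GT} show that every pseudo-Anosov map of $S-p$ has stable translation length at least $\kappa/g^2$, for a universal constant $\kappa>0$. Take $\varphi=\psi^n$, where $n$ is the least integer greater than $2g^2/\kappa$. Then $\T^*(\varphi)$ has polynomial size and $\lambda(\varphi)>2$. Part (v) follows from Theorem \ref{ideal}.
\end{proof}

\begin{cor}
It is NP-complete to decide whether a triangulation contains a normal $2$-sphere or normal disk which is not vertex-linking. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds such a surface whenever one exists. This remains true if the input is restricted to one-vertex triangulations of $S_2\times S^1$, or to one-vertex triangulations of knot exteriors in $S^3$.
\end{cor}

\begin{proof}
The certificate and the reductions are those of Theorem \ref{main}. Since the output of a search algorithm can be checked in polynomial time \cite{AHT}, such an algorithm would solve the decision problem.
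\end{proof}

\section{Summary}

The hardness found here comes from the triangulation and not from the manifold. Unknot recognition lies in both NP and co-NP \cite{HLP, Lac21}, and so does the problem of deciding whether a $3$-manifold has incompressible boundary \cite{Lac21}; see also \cite{Lac26}. Unless $\mathrm{NP}=\text{co-NP}$, the search which the crushing algorithm performs on a knot exterior is therefore strictly harder than the question it is used to answer.

Under the same hypothesis, no structure of polynomial size which can be checked in polynomial time characterizes $0$-efficiency or $1$-efficiency. Angle structures and taut structures are checkable sufficient conditions for $1$-efficiency of an ideal triangulation of a hyperbolic manifold \cite{KR}. The index structures of \cite{GHRS}, which govern the convergence of the 3D index, exist exactly when the triangulation is $1$-efficient. By Theorem \ref{main}(v), deciding whether they exist is co-NP-complete.

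Our arguments use an incompressible fiber. They do not determine the complexity of $0$-efficiency for triangulations of $S^3$ or of homology spheres. They also concern the recognition of efficient triangulations, and do not exclude a fast method which replaces a given triangulation by some other, efficient one. The question raised in \cite{BJR}, whether crushing and inflation can be used to construct $1$-efficient ideal triangulations, is not addressed here.

\end{document}
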